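\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem*{keylem}{Key Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\LF}[1]{\langle #1\rangle}

\begin{document}
\title{Calabi--Yau Threefolds of Type K:\\ Classification by Two Elliptic Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Calabi--Yau threefold is of type K if it is a free quotient of the product of a K3 surface and an elliptic curve.
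Building on work of Oguiso and Sakurai, Hashimoto and Kanazawa proved that these threefolds form eight deformation classes.
We give a shorter proof.
Their case-by-case lattice computation is replaced by a geometric construction of two invariant elliptic pencils on the K3 surface, and neither the global Torelli theorem nor the surjectivity of the period map is used.
\end{abstract}


\section{Introduction}

The subject of this paper is the classification of Calabi--Yau threefolds of type K.
By a Calabi--Yau threefold we mean a smooth complex projective threefold $X$ with $K_X\sim 0$ and $H^1(X,\mathcal{O}_X)=0$.
It is of type K if there is an \'etale Galois covering $S\times E\to X$, where $S$ is a K3 surface and $E$ is an elliptic curve.
The smallest such covering is unique \cite{Be} and is known as the minimal splitting covering.
We write $C_n$ for the cyclic group of order $n$ and $D_{2n}$ for the dihedral group of order $2n$.
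Our purpose is to give a simpler proof of the following theorem of Hashimoto and Kanazawa \cite{HK1}.

\begin{Thm}[Theorem \ref{main}]\label{intro}
The Galois group of the minimal splitting covering of a Calabi--Yau threefold of type K is isomorphic to one of
$$
C_2,\quad C_2\times C_2,\quad C_2\times C_2\times C_2,\quad D_6,\quad D_8,\quad D_{10},\quad D_{12},\quad C_2\times D_8 .
$$
All of these groups occur, and two such threefolds are deformation equivalent if and only if their groups are isomorphic.
In particular there are exactly eight deformation classes.
\end{Thm}

Oguiso and Sakurai \cite{OS} reduced the problem to the study of certain actions on $S$ of groups $G=H\rtimes\LF{\iota}$, where $H$ is symplectic and the elements of $G\setminus H$ have no fixed points.
Hashimoto and Kanazawa showed that a generic such surface is an equivariant double covering of $\PP^1\times\PP^1$, a Horikawa model.
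The hard step of their proof is to find an invariant class of square $4$.
They do this for nine groups $H$ in turn, using discriminant forms, $p$-adic lattices, tables of binary forms and a separate geometric non-existence lemma.
They conclude with Saint-Donat's theory of projective models and a moduli space built from the global Torelli theorem and the surjectivity of the period map.
Later work on these threefolds \cite{HK2,Du} relies on that proof, and we know of no other.
The general classification of finite automorphism groups of K3 surfaces by Brandhorst and Hofmann \cite{BH} is lattice-theoretic and computer-aided.

We reach the same models by a different route.
After a small deformation, every $H$-invariant divisor class on $S$ is $G$-invariant.
This has two consequences.
First, every effective invariant class is nef, so that no degenerate projective model arises.
Second, to produce an invariant class it suffices to produce any divisor on $S/H$.
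Witt's cancellation theorem then gives one invariant elliptic pencil, and a divisor of fibre degree one or two on $S/H$ gives a second.
The two pencils define the double covering.
The possible groups are read off from the smoothness of the branch curve at the four torus-fixed points of $\PP^1\times\PP^1$.

Several ingredients are borrowed, although we prove them in the form we need.
The reduction in Section \ref{sec:OS} and the count of fixed points in Lemma \ref{sing} go back to \cite{OS}.
From \cite{HK1} we take the ten families of Horikawa models, the use of surfaces of tridegree $(2,2,2)$ to compare them, and the ideas of passing to a generic surface and to the Enriques involution on the resolution of $S/H$.
Isotropic classes orthogonal to a configuration of rational curves on an Enriques surface were used by Keum and Zhang \cite{KZ} and by Rams and Sch\"utt \cite{RS}.
The second half of Lemma \ref{degree2} reverses a construction of Enriques involutions due to Kond\=o \cite{Ko} and to Hulek and Sch\"utt \cite[Section 3]{HS}.
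We do not recover the further results of \cite{HK1} on invariant lattices, period domains and threefolds of type A.

\subsection*{Structure of Paper}
Section 2 lists the standard facts that we use.
Section 3 constructs the threefolds and proves the theorem, assuming the existence of the two pencils (Lemma \ref{key}, the Key Lemma).
Section 4 proves the Key Lemma.


\section{Lattices and K3 surfaces}

\subsection{Lattices}

We write $U$ for the hyperbolic plane, $A_n$ and $E_n$ for the positive definite root lattices, and $L(k)$ for the lattice $L$ with its form multiplied by $k$.
Orthogonal sums of root lattices are written additively, and $L_\Q:=L\otimes\Q$.
Witt's cancellation theorem \cite[Chapter IV]{Se} says that if $V,V',W$ are non-degenerate quadratic spaces over $\Q$ and $V\oplus W\cong V'\oplus W$, then $V\cong V'$.

\begin{Lem}[\cite{BdS}]\label{E8}
The lattice $E_8$ contains each of
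$$
8A_1,\quad 4A_2,\quad 2A_3+2A_1,\quad 2A_4,\quad A_5+A_2+A_1 .
$$
\end{Lem}
\begin{proof}
In the usual coordinates, the roots $e_{2k-1}\pm e_{2k}$ $(1\le k\le 4)$ span $8A_1$.
Deleting a vertex from the extended Dynkin diagram shows that $E_8$ contains $2A_4$, $A_5+A_2+A_1$, $E_6+A_2$ and $E_7+A_1$.
In the same way $E_6\supset 3A_2$ and $E_7\supset 2A_3+A_1$.
\end{proof}

\subsection{K3 Surfaces}

Let $S$ be a K3 surface and $\omega$ a nowhere vanishing holomorphic $2$-form on it.
We identify the Picard group with $\NS(S)=H^2(S,\Z)\cap\omega^\perp$.
Elliptic fibrations are not required to have a section.
Recall that a birational map between projective K3 surfaces is an isomorphism.

\begin{Thm}[{\cite[Chapter 2]{Hu}}]\label{linear}
Let $S$ be a projective K3 surface.
\begin{enumerate}
\item An irreducible curve of negative self-intersection is smooth and rational.
\item If $0\ne v\in\NS(S)$ and $v^2=0$, then $v$ or $-v$ is effective.
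\item The fibre classes of elliptic fibrations $S\to\PP^1$ are exactly the primitive nef classes $v$ with $v^2=0$. The fibration is given by $|v|$.
\end{enumerate}
\end{Thm}

\begin{Thm}[{Local Torelli theorem \cite[Chapter 6]{Hu}}]\label{local}
A K3 surface $S$ has a universal deformation.
The period map identifies its base with a neighbourhood of $[\omega]$ in the quadric $\{w^2=0\}\subset\PP(H^2(S,\C))$.
\end{Thm}

An automorphism $g$ is symplectic if $g^*\omega=\omega$.
By the holomorphic Lefschetz formula, an automorphism without fixed points satisfies $g^*\omega=-\omega$.

\begin{Thm}[\cite{Ni}]\label{nikulin}
A symplectic automorphism of finite order $m>1$ has $m\le 8$, and it has exactly $\nu(m)$ fixed points, where
$$
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
m&2&3&4&5&6&7&8\\ \hline
\nu(m)&8&6&4&4&2&3&2\\ \hline
\end{array}
$$
If a finite abelian group $H$ acts faithfully and symplectically on $S$, then the stabilizers of points are cyclic, a stabilizer of order $k$ gives an $A_{k-1}$-singularity of $S/H$, and the minimal resolution of $S/H$ is a K3 surface.
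\end{Thm}

\begin{Thm}[{\cite[Chapter VIII]{BHPV}}]\label{enriques}
Let $\iota$ be an involution of $S$ without fixed points.
Then $S$ is projective, the Enriques surface $Y=S/\LF{\iota}$ has $H^2(Y,\Z)/\mathrm{torsion}\cong U\oplus E_8(-1)$, and
$$
U(2)\oplus E_8(-2)\cong H^2(S,\Z)^\iota\subset\NS(S).
$$
\end{Thm}


\section{Classification}

Deformation equivalence is the equivalence relation generated by being fibres of a smooth proper holomorphic family over a connected base.
In the families constructed below, every fibre is a Calabi--Yau threefold of type K.
We prove Theorem \ref{intro} in the following form.

\begin{Thm}\label{main}
Taking the Galois group of the minimal splitting covering gives a bijection from the set of deformation classes of Calabi--Yau threefolds of type K to the set
$$
\{C_2,\ C_2\times C_2,\ C_2\times C_2\times C_2,\ D_6,\ D_8,\ D_{10},\ D_{12},\ C_2\times D_8\}.
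$$
\end{Thm}

The proof has four steps.
\begin{enumerate}
\item We describe the action of the Galois group on $S$ and on $E$, and show that the group is a topological invariant of the threefold.
\item We list the smooth equivariant Horikawa models.
\item We deform $S$ equivariantly to such a model, using the Key Lemma.
\item We connect all threefolds that have the same group.
\end{enumerate}

\subsection{Work of Oguiso and Sakurai}\label{sec:OS}

\begin{Def}
Let $H$ be a finite abelian group generated by at most two elements, and let $G=H\rtimes\LF{\iota}$, where $\iota$ has order $2$ and $\iota h\iota=h^{-1}$ for $h\in H$.
A faithful action of $G$ on a K3 surface is a Calabi--Yau action if $H$ acts symplectically and no element of $G\setminus H$ has a fixed point.
A faithful action of $G$ on an elliptic curve is a Calabi--Yau action if $H$ acts by translations and $\iota$ acts as $-1$.
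\end{Def}

Note that every element of $G\setminus H$ is an involution.

\begin{Prop}[\cite{OS}]\label{OS}
If $S\times E\to X$ is the minimal splitting covering of a Calabi--Yau threefold of type K, then its Galois group acts diagonally, by Calabi--Yau actions on $S$ and on $E$ (for a suitable origin).
Conversely, for any Calabi--Yau actions of $G$ on $S$ and $E$, the diagonal action is free and $(S\times E)/G$ is a Calabi--Yau threefold of type K.
\end{Prop}
\begin{proof}
Let $G$ be the Galois group.
Since $\Aut(S\times E)=\Aut(S)\times\Aut(E)$ \cite{Be}, we may write $g=(g_S,g_E)$.
The elements of $G$ of the form $(\id,\text{translation})$ form a normal subgroup, which is trivial by minimality.
As $K_X\sim0$, there is a character $\varepsilon$ of $G$ with $g_E^*dz=\varepsilon(g)dz$ and $g_S^*\omega=\varepsilon(g)^{-1}\omega$.
It is non-trivial because $H^1(X,\mathcal{O}_X)=0$.

If $\varepsilon(g)\neq1$, then $g_E$ has a fixed point, so $g_S$ has none, and hence $\varepsilon(g)=-1$.
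Thus $H:=\Ker\varepsilon$ has index $2$, and it acts on $E$ by translations.
If $g_E=\id$, then $g_S$ is symplectic and has a fixed point, so $g=1$.
If $g_S=\id$, then $g_E$ is a translation, so again $g=1$.
Hence $G$ acts faithfully on both factors.
Choose $\iota\in G\setminus H$ and take a fixed point of $\iota_E$ as the origin.
Then $\iota_E=-1$, and the faithful action on $E$ shows that $G$ has the required structure.

Conversely, the elements of $H\setminus\{1\}$ have no fixed point on $E$, and those of $G\setminus H$ have none on $S$.
The diagonal action preserves $\omega\wedge dz$ but not $dz$, and $S$ is projective by Theorem \ref{enriques}.
\end{proof}

\begin{Lem}\label{invariance}
Let $X=(S\times E)/G$, where $G$ acts by Calabi--Yau actions, and let $\widetilde X$ be the universal covering.
Then $G$ is isomorphic to the image of $\pi_1(X)$ in $\Aut H^2(\widetilde X,\Z)$.
In particular $G$ is isomorphic to the Galois group of the minimal splitting covering, and it is a deformation invariant of $X$.
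\end{Lem}
\begin{proof}
We have $\widetilde X=S\times\C$, and $\pi_1(X)$ acts on $H^2(\widetilde X,\Z)=H^2(S,\Z)$ through its quotient $G$.
An element $g\ne1$ of $G$ acting trivially on $H^2(S,\Z)$ would be symplectic with Lefschetz number $24$, contrary to Theorem \ref{nikulin}.
This proves the first assertion.
It applies to the minimal splitting covering by Proposition \ref{OS}, and deformation equivalent manifolds are diffeomorphic.
\end{proof}

\subsection{Construction}

We write the Horikawa models of \cite{HK1} in terms of Laurent polynomials.
Let $x,y$ be affine coordinates on $Z:=\PP^1\times\PP^1$.
Let $H$ be a finite subgroup of the torus $(\C^\times)^2$, acting on $Z$ by multiplication, and put
$$
\iota(x,y):=(1/x,1/y),\qquad G:=H\rtimes\LF{\iota}.
$$
An element of $G\setminus H$ has the form $(x,y)\mapsto(\alpha/x,\beta/y)$.
It has four fixed points in $Z$, all in the torus.

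Let $W_H$ be the vector space of $G$-invariant Laurent polynomials $F=\sum c_{kl}x^ky^l$ with $(k,l)$ in the square $[-2,2]^2$.
We call $(k,l)$ an exponent of $F$ if $c_{kl}\ne0$.
For $F\neq0$, we regard $x^2y^2F$ as a section of $\mathcal{O}_Z(4,4)$ and denote its zero divisor by $B_F$.

\begin{Def}
A non-zero $F\in W_H$ is admissible if $B_F$ is smooth and contains no fixed point of an element of $G\setminus H$.
The admissible polynomials form a Zariski open subset $W_H^\circ\subset W_H$.
\end{Def}

For $F\in W_H^\circ$, the double covering $S_F\to Z$ branched along $B_F$ is a K3 surface.
Its equation and its $2$-form are
\begin{equation}\label{model}
u^2=F(x,y),\qquad \omega=\frac{dx\wedge dy}{xyu},
\end{equation}
where $xyu$ is the fibre coordinate of $\mathcal{O}_Z(2,2)$.
The group $G$ acts on the total space of this bundle, and hence on every $S_F$, by
\begin{equation}\label{action}
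(\alpha,\beta)\cdot(x,y,u)=(\alpha x,\beta y,u),\qquad \iota(x,y,u)=(1/x,1/y,-u).
\end{equation}
This is a Calabi--Yau action.
Indeed $H$ preserves $\omega$, and an element of $G\setminus H$ interchanges the two points of $S_F$ above each of its fixed points in $Z$.

\begin{Lem}\label{smooth}
Let $0\neq F\in W_H$.
\begin{enumerate}
\item If $B_F$ is smooth, then for each corner of the square, either the corner or one of its two neighbouring lattice points on the boundary is an exponent of $F$.
\item Suppose that the conclusion of (1) holds, and that each side of the square contains exactly one or two exponents of $F$.
Then $F+c$ is admissible for all but finitely many $c\in\C$.
\end{enumerate}
\end{Lem}
\begin{proof}
At $(\infty,\infty)$, the local equation of $B_F$ in the coordinates $1/x,1/y$ is $x^{-2}y^{-2}F$.
Its terms of degree at most one come from the exponents $(2,2),(1,2),(2,1)$.
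So the conclusion of (1) says exactly that none of the four torus-fixed points is a singular point of $B_F$.

Away from these points, $B_F$ meets the line $x=\infty$ in the zeros of $\sum_l c_{2,l}y^l$.
In (2) this is a monomial or a binomial, so its zeros in $\C^\times$ are simple.
The other three boundary lines are treated alike.
Since the constant term plays no role here, $B_{F+c}$ is smooth outside the torus for every $c$.
It remains to choose $-c$ different from the finitely many critical values of $F$ on the torus, and from the values of $F$ at the fixed points of elements of $G\setminus H$.
\end{proof}

With $i=\sqrt{-1}$, define subgroups of the torus by
\begin{gather*}
\Gamma_m:=\{(\zeta,\zeta^2)\mid \zeta^m=1\},\qquad
\Gamma'_m:=\{(\zeta,\zeta)\mid \zeta^m=1\},\\
\Delta:=\LF{(i,i),(1,-1)}\cong C_4\times C_2 .
\end{gather*}
The coordinate changes $x\leftrightarrow y$ and $x\mapsto 1/x$ commute with $\iota$ and act on exponents as generators of the symmetry group of the square.
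We refer to their composites as symmetries.

\begin{Prop}\label{ten}
The set $W_H^\circ$ is non-empty if and only if, up to symmetry, $H$ is one of the ten groups
$$
\Gamma_m\ (1\le m\le6),\qquad \{\pm1\}^2,\qquad \Delta,\qquad \Gamma'_2,\qquad \Gamma'_4 .
$$
\end{Prop}
\begin{proof}
By Lemma \ref{smooth} (1), an admissible $F$ has one exponent among $(2,2)$, $(1,2)$, $(2,1)$ and one among $(2,-2)$, $(1,-2)$, $(2,-1)$.
Unless both are corners, we may apply a symmetry and assume that $(2,-1)$ is an exponent.
This leaves the four cases in the first column below.
The two monomials are $H$-invariant, which gives the second column.
$$
\begin{array}{|c|c|l|}\hline
\text{exponents of }F& H\text{ is contained in}&\text{example}\\ \hline
(2,2),\ (2,-2)&\Delta&\pm(2,2),\ \pm(2,-2)\\ \hline
(2,2),\ (2,-1)&\Gamma_6&\pm(2,2),\ \pm(2,-1)\\ \hline
(1,2),\ (2,-1)&\Gamma_5&\pm(1,2),\ \pm(2,-1)\\ \hline
(2,1),\ (2,-1)&\Gamma_4&\pm(2,1),\ \pm(2,-1),\ \pm(0,2)\\ \hline
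\end{array}
$$
The subgroups of $\Gamma_m$ are the $\Gamma_d$ with $d\mid m$.
Up to symmetry, those of $\Delta$ are $\Gamma_1$, $\Gamma_2$, $\Gamma_2'$, $\Gamma_4'$, $\{\pm1\}^2$ and $\Delta$.

Conversely, take the sum of the monomials with the exponents in the third column and add a general constant.
By Lemma \ref{smooth} (2) the result is admissible for the group in the second column, and hence for all its subgroups.
\end{proof}

The abstract groups $C_2$ and $C_4$ appear twice in this list.
One surface suffices to join the corresponding families.

\begin{Prop}\label{bridge}
For $m=2,4$ there exist $F'\in W^\circ_{\Gamma'_m}$, $F\in W^\circ_{\Gamma_m}$ and an isomorphism $S_{F'}\cong S_F$ which commutes with $\iota$ and carries $\Gamma'_m$ to $\Gamma_m$.
\end{Prop}
\begin{proof}
For $(a,c)\in\C^\times\times\C$, let $\Sigma\subset(\C^\times)^3$ be the zero locus of
$$
Q=\frac xy+\frac yx+c+a\Bigl(xyz+\frac1{xyz}\Bigr)+\frac1a\Bigl(\frac{xy}z+\frac z{xy}\Bigr).
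$$
Every monomial of $Q$ is invariant under $\sigma(x,y,z):=(ix,iy,-z)$, and $Q$ is invariant under $\iota(x,y,z):=(1/x,1/y,1/z)$.
Write $Q=Q_++Q_0+Q_-$ according to the degree in $z$, and put $u=Q_+-Q_-$.
Then $\sigma^*u=u$ and $\iota^*u=-u$.
On $\Sigma$ we have $u^2=Q_0^2-4Q_+Q_-=F'(x,y)$, where
$$
F'=\Bigl(\frac xy+\frac yx+c\Bigr)^2-4\Bigl(x^2y^2+\frac1{x^2y^2}+a^2+\frac1{a^2}\Bigr).
$$
Using the degree in $y$ instead, we obtain in the same way a function whose square is
$$
F(x,z)=c^2-4\Bigl(x^2\Bigl(az+\frac1{az}\Bigr)+\frac1{x^2}\Bigl(\frac az+\frac za\Bigr)+z^2+\frac1{z^2}+1+a^2+\frac1{a^2}\Bigr).
$$
The group $\LF{\sigma}$ acts on $(x,y)$ as $\Gamma_4'$ and on $(x,z)$ as $\Gamma_4$.
By Lemma \ref{smooth} (2), $F'$ is admissible for fixed $c$ and general $a$, and $F$ is admissible for fixed $a$ and general $c$.
Admissibility is Zariski open, so we can choose $(a,c)$ for which both are admissible.

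As a quadratic polynomial in $z$, $zQ$ has coprime coefficients and non-square discriminant $F'$.
So $\Sigma$ is irreducible, and its function field is
$$
\C(x,y)(\sqrt{F'})=\C(x,z)(\sqrt{F}).
$$
Thus the K3 surfaces $S_{F'}$ and $S_F$ are birational, and hence isomorphic, compatibly with $\sigma$ and $\iota$.
This proves the case $m=4$.
For $m=2$, restrict the action to $\LF{\sigma^2,\iota}$.
\end{proof}

\subsection{Uniqueness}

We now show that, up to deformation, there are no other Calabi--Yau actions on K3 surfaces.

\begin{Def}
A K3 surface $S$ with a Calabi--Yau $G$-action is generic if $\NS(S)^H=\NS(S)^G$.
\end{Def}

\begin{Lem}\label{deform}
Every K3 surface with a Calabi--Yau $G$-action belongs to a smooth family of K3 surfaces with Calabi--Yau $G$-actions, over a connected base, which has a generic member.
\end{Lem}
\begin{proof}
Put $N:=\{v\in H^2(S,\Z)^H\mid\iota^*v=-v\}$.
It is non-degenerate, since $N_\Q$ is orthogonal to the other isotypic components of $H^2(S,\Q)$.
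We have $\omega\in N\otimes\C$.
The group $G$ acts on the universal deformation of $S$, and the period map is equivariant.
By Theorem \ref{local}, the points of the base with period in $\PP(N\otimes\C)$ form a submanifold fixed pointwise by $G$.
So $G$ acts on the fibres over it, and $H$ acts symplectically.
Having no fixed point is an open condition.
Hence these actions are Calabi--Yau actions over a small connected neighbourhood $\mathcal B$ of the origin in this submanifold.

Sending a period $[w]$ to the plane spanned by $\operatorname{Re}w$ and $\operatorname{Im}w$ identifies $\mathcal B$ with an open set of oriented $2$-planes in $N\otimes\R$.
For each non-zero $v\in N$, the planes orthogonal to $v$ form a closed nowhere dense subset.
By Baire's theorem, some fibre $S'$ has $\NS(S')\cap N=0$.
If $v\in\NS(S')^H$, then $v-\iota^*v\in\NS(S')\cap N$, so $S'$ is generic.
\end{proof}

The next lemma is proved in Section \ref{sec:key}.

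\begin{Lem}[Key Lemma]\label{key}
A generic K3 surface $S$ with a Calabi--Yau $G$-action has two elliptic fibrations $x,y\colon S\to\PP^1$ with the following properties.
\begin{enumerate}
\item The morphism $(x,y)\colon S\to Z$ is finite of degree $2$.
\item We have $\iota^*x=1/x$ and $\iota^*y=1/y$, and $H$ multiplies $x$ and $y$ by characters.
\end{enumerate}
\end{Lem}

\begin{Prop}\label{normal}
A generic K3 surface with a Calabi--Yau action is equivariantly isomorphic to $S_F$ with the action \eqref{action}, for one of the ten groups $H$ of Proposition \ref{ten} and some $F\in W_H^\circ$.
\end{Prop}
\begin{proof}
Consider the double covering $S\to Z$ of the Key Lemma.
Its branch curve is smooth because $S$ is smooth, and it has bidegree $(4,4)$ because $K_S\sim0$.
So $S$ and $\omega$ are given by \eqref{model} for some $F$ with exponents in the square.
The form $dx\wedge dy/(xy)$ is $G$-invariant, while $\omega$ is fixed by $H$ and negated by $\iota$.
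Hence $u$ is fixed by $H$ and negated by $\iota$.
Since $x,y,u$ generate the function field, the two characters embed $H$ in $(\C^\times)^2$, and the action is \eqref{action}.
Moreover $F=u^2$ is $G$-invariant.
A point of $B_F$ fixed by $g\in G\setminus H$ would have a single preimage in $S$, which $g$ would fix.
So $F$ is admissible, and Proposition \ref{ten} applies.
\end{proof}

\subsection{Deformation Classes}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be one of the ten groups.
It is isomorphic to $C_m$, or to $C_m\times C_2$ with $m=2,4$.
We claim that $\SL(2,\Z)$ acts transitively on the embeddings $H\to\R^2/\Z^2$.
Indeed, the image of a generator of $C_m$ can be moved to $(1/m,0)$.
The image of the generator of the factor $C_2$, if present, is then $(0,1/2)$ or $(1/2,1/2)$.
These two points are interchanged by $(s,t)\mapsto(s+t,t)$, which fixes $(1/m,0)$.

Fix one embedding.
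It defines a Calabi--Yau $G$-action on $E_\tau=\C/(\Z+\Z\tau)\cong\R^2/\Z^2$ for every $\tau$ in the upper half-plane $\mathbb H$.
By the claim, every elliptic curve with a Calabi--Yau $G$-action is equivariantly isomorphic to some $E_\tau$.
Therefore all the threefolds $(S_F\times E)/G$, where $F\in W_H^\circ$ and $E$ carries any Calabi--Yau $G$-action, are fibres of one smooth family over the non-empty connected manifold $W_H^\circ\times\mathbb H$.
By Proposition \ref{OS} they are Calabi--Yau threefolds of type K.
Let $\mathcal X(H)$ be their deformation class.

Now let $X$ be any Calabi--Yau threefold of type K, and write $X=(S\times E)/G$ as in Proposition \ref{OS}.
Deform $S$ to a generic surface by Lemma \ref{deform}, keeping $E$ fixed.
Proposition \ref{normal} shows that $X$ lies in some $\mathcal X(H)$.
By Proposition \ref{bridge} we have $\mathcal X(\Gamma'_m)=\mathcal X(\Gamma_m)$ for $m=2,4$.
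So every deformation class is $\mathcal X(H)$ for one of the following groups.
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
H&\Gamma_1&\Gamma_2&\Gamma_3&\Gamma_4&\Gamma_5&\Gamma_6&\{\pm1\}^2&\Delta\\ \hline
G&C_2&C_2\times C_2&D_6&D_8&D_{10}&D_{12}&C_2\times C_2\times C_2&C_2\times D_8\\ \hline
\end{array}
$$
By Lemma \ref{invariance}, $G$ is the Galois group of the minimal splitting covering of every member of $\mathcal X(H)$.
These eight groups are pairwise non-isomorphic, so the eight classes are distinct.
\end{proof}


\section{Key Lemma}\label{sec:key}

Throughout this section, $S$ is a generic K3 surface with a Calabi--Yau action of $G=H\rtimes\LF{\iota}$.
It remains to prove the following statement.

\begin{keylem}[Lemma \ref{key}]
There are elliptic fibrations $x,y\colon S\to\PP^1$, inverted by $\iota$ and multiplied by characters under $H$, such that $(x,y)\colon S\to Z$ is finite of degree $2$.
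\end{keylem}

\subsection{Preparation}

Let $T$ be the minimal resolution of $S/H$, which is a K3 surface.
Since no element of $\iota H$ has a fixed point on $S$, the involution $\iota$ acts freely on $S/H$, and hence on $T$.
The Enriques surface $Y:=T/\LF{\iota}$ is the minimal resolution of $S/G$.
Let $R$ be the root lattice given by the singularities of $S/G$.

\begin{Lem}\label{sing}
The lattice $R$ embeds in $E_8$.
\end{Lem}
\begin{proof}
If $H$ is trivial, then $R=0$.
So let $H\cong C_n\times C_m$ with $n\mid m$ and $m>1$.
The stabilizer in $G$ of a point of $S$ is a cyclic subgroup $K\subset H$, and it is normal in $G$.
For a cyclic subgroup $K\neq1$ of $H$, let $p_K$ be the number of points whose stabilizer is exactly $K$.
The group $G/K$ permutes these points freely, so they give $p_K/[G:K]$ singularities of type $A_{|K|-1}$ on $S/G$.
The numbers $p_K$ are determined by Theorem \ref{nikulin} through
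\begin{equation}\label{count}
\nu(|K|)=\sum_{K\subset K'\subset H,\ K'\text{ cyclic}}p_{K'}.
\end{equation}
Taking $K=C_m$, we find that $2n$ divides $\nu(m)$.
Since $n\mid m$, this leaves $C_8$ and the groups in the table below.
The group $C_8$ is impossible, because $p_{C_4}=4-2$ is not divisible by $[G:C_4]=4$.
For the others, \eqref{count} gives
$$
\begin{array}{|c|c||c|c|}\hline
H&R&H&R\\ \hline
C_2&4A_1&C_6&A_5+A_2+A_1\\ \hline
C_3&3A_2&C_2\times C_2&6A_1\\ \hline
C_4&2A_3+A_1&C_2\times C_4&2A_3+2A_1\\ \hline
C_5&2A_4&C_3\times C_3&4A_2\\ \hline
\end{array}
$$
Each of these lattices embeds in $E_8$ by Lemma \ref{E8}.
\end{proof}

\begin{Lem}\label{nef}
The following hold on $S$.
\begin{enumerate}
\item Every effective class $v\in\NS(S)^G$ is nef.
\item If $v\in\NS(S)^G$ and $v^2>0$, then $v\cdot C\ne0$ for every irreducible curve $C$.
\item If a fibre $\Phi$ of an elliptic fibration has $G$-invariant class and is preserved by some $g\in G\setminus H$, then $\Phi$ is smooth.
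\end{enumerate}
\end{Lem}
\begin{proof}
For a smooth rational curve $C\subset S$, put $\widehat C:=\sum_{h\in H}h(C)$.
Every automorphism of $\PP^1$ has a fixed point, so no element of $G\setminus H$ preserves $C$.
Hence $\widehat C$ and $\iota(\widehat C)$ have no common component.
They are linearly equivalent because $S$ is generic.
Therefore $\widehat C$ is nef.

(1) By Theorem \ref{linear} (1) it suffices to test $v$ on smooth rational curves $C$.
For these, $|H|\,(v\cdot C)=v\cdot\widehat C\ge0$.

(2) If $v\cdot C=0$, then $C^2<0$ by the Hodge index theorem, so $C$ is smooth and rational.
Since $v\cdot\widehat C=0$, we also get $\widehat C^2<0$, which is impossible for a nef class.

(3) Suppose that $\Phi$ is reducible, and let $C$ be a component.
Then $C^2<0$, so $C$ is smooth and rational.
As $\widehat C$ is nef and $\widehat C\cdot\Phi=0$, the divisor $\widehat C$ has degree zero on every component of $\Phi$.
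So every component of $\Phi$ is either contained in $\widehat C$ or disjoint from it.
Since $\Phi$ is connected, all its components lie in $\widehat C$.
But then $g(C)$ is a common component of $\widehat C$ and $g(\widehat C)=\iota(\widehat C)$, a contradiction.
Thus $\Phi$ is irreducible, and it is reduced because its class is primitive.
It has arithmetic genus one, and so at most one singular point.
Such a point would be fixed by $g$, so $\Phi$ is smooth.
\end{proof}

\subsection{Proof of the Key Lemma}

\begin{Lem}\label{first}
The surface $S$ has an elliptic fibration whose fibre class $f$ is $G$-invariant.
\end{Lem}
\begin{proof}
The resolution $Y\to S/G$ gives an orthogonal decomposition
$$
H^2(Y,\Q)=H^2(S/G,\Q)\oplus R(-1)_\Q .
$$
Embed $R$ in $E_8$ by Lemma \ref{sing}, and let $R'$ be its orthogonal complement.
By Theorem \ref{enriques} we also have
$$
H^2(Y,\Q)\cong U_\Q\oplus R'(-1)_\Q\oplus R(-1)_\Q .
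$$
By Witt's cancellation theorem, $H^2(S/G,\Q)$ contains $U_\Q$, and hence a non-zero isotropic vector.
Pullback identifies $H^2(S/G,\Q)$ with $H^2(S,\Q)^G$ and multiplies the form by $|G|$.
So there is a primitive class $f\in H^2(S,\Z)^G\subset\NS(S)$ with $f^2=0$.
After a change of sign it is effective, and then it is nef by Lemma \ref{nef} (1).
Now apply Theorem \ref{linear} (3).
\end{proof}

\begin{Lem}\label{base}
Let $S\to\PP^1$ be any elliptic fibration with $G$-invariant fibre class, and let $H_0$ be the kernel of the induced action of $G$ on $\PP^1$.
\begin{enumerate}
\item We have $H_0\subset H$. There is a coordinate $x$ on $\PP^1$ such that $\iota^*x=1/x$ and $H$ multiplies $x$ by a character.
\item The group $H_0$ acts freely on every smooth fibre, and $|H_0|\le2$.
\item If $|H_0|=2$ and $g\in G\setminus H$ preserves a fibre $\Phi$, then $\LF{H_0,g}$ acts on $\Phi$ as the full group of $2$-torsion translations.
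\end{enumerate}
\end{Lem}
\begin{proof}
(1) An element of $G\setminus H$ acting trivially on the base would negate the holomorphic $1$-form of a smooth fibre, and so would have a fixed point.
Hence $H_0\subset H$, and $\overline H\rtimes\LF{\iota}$ embeds in $\PGL(2,\C)$, where $\overline H:=H/H_0$.
A finite abelian subgroup of $\PGL(2,\C)$ is cyclic or isomorphic to $C_2\times C_2$.
If $\overline H\cong C_2\times C_2$, then $\overline H\rtimes\LF{\iota}\cong C_2\times C_2\times C_2$, which is impossible.
So $\overline H$ is cyclic.

If $\overline H$ is trivial, we use that every involution of $\PP^1$ is conjugate to $x\mapsto1/x$.
Otherwise, put the two fixed points of $\overline H$ at $0$ and $\infty$.
The involution $\iota$ permutes them.
It cannot fix both, since $\overline H\rtimes\LF{\iota}$ is not cyclic.
So it is $x\mapsto 1/x$ after rescaling $x$.

(2), (3) Suppose that $h\in H_0$ fixes a point of a smooth fibre.
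Its differential there has finite order, determinant $1$, and eigenvalue $1$ in the direction normal to the fibre.
So the differential is the identity, and $h=1$.

Now let $g\in G\setminus H$ preserve a fibre $\Phi$; for example, $\iota$ preserves the fibre over $x=1$.
By Lemma \ref{nef} (3), $\Phi$ is smooth.
The group $\LF{H_0,g}=H_0\cup gH_0$ has order $2|H_0|$ and acts freely on $\Phi$, hence by translations.
It is generated by the involutions in $gH_0$.
So it is contained in the group of $2$-torsion translations, which has order $4$.
\end{proof}

\begin{Lem}\label{degree2}
For $f$ as in Lemma \ref{first}, there is a class $d\in\NS(S)^G$ with $d\cdot f=2$.
\end{Lem}
\begin{proof}
Since $S$ is generic, it suffices to find an $H$-invariant divisor of fibre degree $2$.
Take $x$ and $H_0$ as in Lemma \ref{base}, and put $m=|H/H_0|$.
The function $t=x^m$ defines an elliptic fibration $T\to\PP^1$ with $\iota^*t=1/t$.
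Let $f_T$ be its fibre class.

Let $S^\circ\subset S$ be the union of the smooth fibres $\Phi_x$ with $x\ne0,\infty$.
By Lemma \ref{base}, $H$ acts freely on $S^\circ$.
So $S^\circ/H$ is an open subset of $T$, and its fibre over $t=x^m$ is $\Phi_x/H_0$.
Given a divisor $D$ on $T$, pull it back to $S^\circ$ and take the closure in $S$.
The result is an $H$-invariant divisor of fibre degree $|H_0|\,(D\cdot f_T)$.
We therefore need a divisor $D$ on $T$ with $D\cdot f_T=2/|H_0|$.

\underline{Case $|H_0|=1$.}
The class $f_T$ is primitive and lies in $H^2(T,\Z)^\iota\cong U(2)\oplus E_8(-2)$.
As $U\oplus E_8(-1)$ is unimodular, some $D\in H^2(T,\Z)^\iota\subset\NS(T)$ has $D\cdot f_T=2$.

\underline{Case $|H_0|=2$.}
The two $2$-torsion translations of $\Phi_x$ that are not in $H_0$ induce one and the same translation of order $2$ on $\Phi_x/H_0$.
This is translation by a section of the relative Jacobian, and its definition is compatible with the action of $G$.
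So it gives an algebraic involution $\theta$ of $S^\circ/H$ which commutes with $\iota$ and preserves $t$.
Since $T$ is a K3 surface, $\theta$ extends to an involution of $T$.

Consider the involution $j:=\iota\theta$ of $T$.
It inverts $t$, so its fixed points lie over $t=\pm1$.
If $x^m=\pm1$, then $x$ and $1/x$ lie in the same $H$-orbit, so $\Phi_x$ is preserved by some $g\in G\setminus H$.
It is smooth by Lemma \ref{nef} (3).
On $\Phi_x/H_0$ the involution $\iota$ acts as $g$ does, and this action equals $\theta$ by Lemma \ref{base} (3).
Hence the fixed locus of $j$ consists exactly of the two smooth fibres over $t=\pm1$.

The quotient $P:=T/\LF{j}$ is therefore smooth, and the quotient map $r\colon T\to P$ satisfies $r^*K_P=-2f_T$.
It follows that
$$
h^0(2K_P)=0,\qquad h^1(\mathcal O_P)=0,\qquad K_P^2=0 .
$$
By Castelnuovo's criterion \cite[Chapter VI]{BHPV}, the first two equalities imply that $P$ is rational.
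A minimal rational surface has $K^2=8$ or $9$, so $P$ contains a $(-1)$-curve $C$.
Then $D:=r^*C$ satisfies
$$
D\cdot f_T=-\tfrac12\,r^*C\cdot r^*K_P=-C\cdot K_P=1,
$$
as required.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
Take $f$ and $d$ from Lemmas \ref{first} and \ref{degree2}.
By Theorem \ref{enriques}, all intersection numbers in $\NS(S)^G$ are even and all squares are divisible by $4$.
So
$$
e:=d-\frac{d^2}{4}\,f
$$
lies in $\NS(S)^G$, and it satisfies $e^2=0$ and $e\cdot f=2$.
It is primitive, because intersection numbers in $\NS(S)^G$ are even.
It is effective by Theorem \ref{linear} (2), because $f$ is nef and $e\cdot f>0$.
Hence it is nef by Lemma \ref{nef} (1), and it is the fibre class of a second elliptic fibration.

Lemma \ref{base} (1), applied to $f$ and to $e$, provides coordinates $x$ and $y$ on the two bases on which $G$ acts as required.
The morphism $(x,y)\colon S\to Z$ has degree $e\cdot f=2$.
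A curve contracted by it would be orthogonal to the invariant class $e+f$, which has square $4$.
There is no such curve by Lemma \ref{nef} (2), so the morphism is finite.
\end{proof}


\begin{thebibliography}{99}
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, Compact complex surfaces, second edition, Springer, 2004.
\bibitem{Be} A. Beauville, Some remarks on K\"ahler manifolds with $c_1=0$, in Classification of algebraic and analytic manifolds, Progr.\ Math.\ 39 (1983), 1--26.
\bibitem{BdS} A. Borel and J. de Siebenthal, Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos, Comment.\ Math.\ Helv.\ 23 (1949), 200--221.
\bibitem{BH} S. Brandhorst and T. Hofmann, Finite subgroups of automorphisms of K3 surfaces, arXiv:2112.07715.
\bibitem{Du} U. Dutta, Stability conditions on Calabi--Yau threefolds of type K, arXiv:2610.38298.
\bibitem{HK1} K. Hashimoto and A. Kanazawa, Calabi--Yau threefolds of type K (I): Classification, arXiv:1409.7601.
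\bibitem{HK2} K. Hashimoto and A. Kanazawa, Calabi--Yau threefolds of type K (II): Mirror symmetry, arXiv:1511.08778.
\bibitem{HS} K. Hulek and M. Sch\"utt, Enriques surfaces and jacobian elliptic K3 surfaces, arXiv:0912.0608.
\bibitem{Hu} D. Huybrechts, Lectures on K3 surfaces, Cambridge University Press, 2016.
\bibitem{KZ} J. Keum and D.-Q. Zhang, Fundamental groups of open K3 surfaces, Enriques surfaces and Fano 3-folds, arXiv:math/0104017.
\bibitem{Ko} S. Kond\=o, Enriques surfaces with finite automorphism groups, Japan.\ J. Math.\ 12 (1986), 191--282.
\bibitem{Ni} V. V. Nikulin, Finite groups of automorphisms of K\"ahlerian K3 surfaces, Trudy Moskov.\ Mat.\ Obshch.\ 38 (1979), 75--137.
\bibitem{OS} K. Oguiso and J. Sakurai, Calabi--Yau threefolds of quotient type, Asian J. Math.\ 5 (2001), 43--77.
\bibitem{RS} S. Rams and M. Sch\"utt, On Enriques surfaces with four cusps, arXiv:1404.3924.
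\bibitem{Se} J.-P. Serre, A course in arithmetic, Graduate Texts in Mathematics 7, Springer, 1973.
\end{thebibliography}
\end{document}
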